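\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\polylog}{\mathtt{polylog}}
\newcommand{\red}{\mathtt{red}}

\title{A Simpler Proof of Efficient Deterministic\\ Document Exchange for Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender holds a string of $n$ bits, and a receiver holds a string at edit
distance at most $k$ from it. Belazzougui proved that one deterministic message
of $O(k^2+k\log^2 n)$ bits lets the receiver recover the sender's string, with
both parties running in time $O(n\cdot\polylog(n))$. We give a short proof of
this theorem that uses no combinatorics of periodic strings and no pseudorandom
sample spaces. The sender needs a hash function that separates only $O(n)$ pairs
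of substrings of her own string. She fixes its coefficients one at a time, and
each pair rules out at most one value of each coefficient. The only nontrivial
result that we import is fast Reed-Solomon coding.
\end{abstract}

\section{Introduction}

A sender holds a binary string $T_A$ of length $n$. A receiver holds a string
$T_B$ obtained from $T_A$ by at most $k$ insertions, deletions and substitutions.
In \emph{one-way document exchange} the sender, who does not know $T_B$, must
write a single message from which the receiver can compute $T_A$. Answering a
question from~\cite{BGZ}, Belazzougui~\cite{Bel} gave a deterministic protocol
with message size $O(k^2+k\log^2 n)$ bits and running time
$O(n\cdot\polylog(n))$. In this paper we give a simpler proof of his theorem,
with the same bounds for all $n$ and $k$.

If time is not an issue, the optimal message size is $\Theta(k\log(n/k))$ bits
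for $k\le n/4$ (see~\cite{Orl,CJLW}). The efficient randomized protocol of Irmak,
Mihaylov and Suel~\cite{IMS} sends $O(k\log n\log(n/k))$ bits. Belazzougui
derandomized it with Vishkin's deterministic samples~\cite{Vis}. His proof treats
periodic and non-periodic blocks separately and needs several lemmas on periods,
based on the theorem of Fine and Wilf~\cite{FW}. Its implementation computes all
runs of a string~\cite{KK} and uses suffix trees with lowest common ancestor
queries. Later, Cheng, Jin, Li and Wu~\cite{CJLW} and Haeupler~\cite{Hae} obtained
deterministic messages of $O(k\log^2(n/k))$ bits. In their protocols the sender
searches an almost independent or small-bias sample space for a good hash
function, and the receiver matches blocks by dynamic programming. They prove
polynomial rather than near-linear running time, so their theorems do not imply
Belazzougui's. The same holds for the simpler $O(k\log n\log(n/k))$-bit variant
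outlined in~\cite[Section~1.2]{CJLW}, which is the protocol closest to ours.
Recent codes with smaller redundancy, such as~\cite{GSY}, are for constant $k$.

We keep the framework of~\cite{IMS}. From~\cite{Bel} we take the idea of stopping
at blocks of length $\Theta(k)$ and repairing those directly. From~\cite{CJLW,Hae}
we take the idea that the sender may choose the hash function after seeing $T_A$,
and need only avoid collisions inside $T_A$. Our contribution is an elementary way
to make this choice in near-linear time. When blocks have length $\Omega(k)$, it
is enough to separate each block from its $O(k)$ nearest shifts. This gives only
$O(n)$ pairs in all, and so few pairs can be separated greedily
(Lemma~\ref{lemma:separate}). The hash function has the tree shape used by Wegman
and Carter~\cite{WC}, and it combines two values $a,b$ into $a+rb$.
Ru\v{z}i\'c~\cite{Ruz} built deterministic signatures from maps of this form. He
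separates all pairs in a set of keys, which calls for a more elaborate search for
$r$ than ours, and we do not use his results.

\section{Tools and Preliminaries}

We need three short lemmas, which we prove, and one standard fact about codes.
All algorithms are deterministic, and logarithms are in base two.

\subsection{Strings and edits}

Positions are numbered from $0$, and $T[i,j)$ denotes the substring of $T$ at
positions $i,\dots,j-1$. We put $T[i]=0$ when $i<0$ or $i\ge|T|$. The first lemma
says that most blocks survive the edits together with a margin on each side.

\begin{lemma}
\label{lemma:edits}
Let $T_A$ and $T_B$ have edit distance at most $k$, where $k\ge1$, and let
$B\ge 4k$. For all but at most $2k$ multiples $s$ of $B$, there is an integer
$\delta$ with $|\delta|\le k$ such that
\[
T_B[i+\delta]=T_A[i]\qquad\text{for all } i\in[s-2k,\,s+B+2k).
\]
\end{lemma}
\begin{proof}
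Fix an alignment of the two strings with at most $k$ edits. Mark each position of
$T_A$ that is deleted, substituted, or immediately preceded by an insertion (an
insertion at the end marks position $|T_A|$). There are at most $k$ marks. An
interval of integers with no mark is carried intact into $T_B$, displaced by the
number of insertions minus the number of deletions to its left. The intervals in
the statement start $B$ apart and have length at most $2B$, so each mark lies in
at most two of them.
\end{proof}

The second lemma is the doubling method of Karp, Miller and Rosenberg~\cite{KMR}.

\begin{lemma}
\label{lemma:equality}
A binary string of length $N$ can be preprocessed in time $O(N\log^2N)$ so that
two substrings of the same power-of-two length can be tested for equality in
constant time.
\end{lemma}
\begin{proof}
Name each substring of length $1$ by its bit. For $\ell=2,4,8,\dots$, represent
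each substring of length $\ell$ by the pair of names of its halves, sort these
pairs, and name the substring by the rank of its pair among the distinct pairs.
By induction, two substrings of length $\ell$ are equal exactly when their names
are.
\end{proof}

\subsection{Deterministic signatures}

Let $q$ be a prime. Given \emph{multipliers} $r_2,r_4,r_8,\ldots\in\F_q$, we define
the \emph{signature} $h(u)\in\F_q$ of a binary string $u$ of power-of-two length.
Put $h(0)=0$ and $h(1)=1$. If $u$ has length $\ell\ge2$ and halves $u_1,u_2$, put
\begin{equation}
\label{eq:hash}
h(u)=h(u_1)+r_\ell\,h(u_2).
\end{equation}
Signatures of length-$\ell$ strings thus depend only on $r_2,\dots,r_\ell$. In a
string of length $N$, the signatures of all substrings of length $\ell$ follow
from those of length $\ell/2$ in $O(N)$ field operations.

\begin{lemma}
\label{lemma:separate}
Let $T$ be a binary string of length less than $q$. Let $P$ be a list of fewer than
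$q$ pairs $(u,v)$ of substrings of $T$, given by their endpoints, where in each pair
$|u|=|v|$ is a power of two. In time $O(q\cdot\polylog(q))$ we can find multipliers
such that $h(u)\ne h(v)$ for every pair in $P$ with $u\ne v$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lemma:equality} to discard the pairs with $u=v$. Two different
strings differ in their left halves or in their right halves, and the same lemma
finds such a pair of halves. Halving repeatedly, we turn each remaining pair into
a \emph{chain} of pairs of different strings, which starts with the pair itself and
ends with two different bits. There are fewer than $q$ chains, and each has at most
one pair of each length.

We choose $r_2,r_4,\dots$ in this order so that $h$ separates every pair of every
chain. The pairs of length $1$ are separated. Suppose that those of length
$\ell/2$ are, and let $(u_1u_2,v_1v_2)$ be a pair of length $\ell$ in some chain,
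written in halves. Its two signatures are equal exactly when
\[
\bigl(h(u_1)-h(v_1)\bigr)+r_\ell\,\bigl(h(u_2)-h(v_2)\bigr)=0 .
\]
The next pair of the chain is $(u_1,v_1)$ or $(u_2,v_2)$, so the two differences
are not both zero. Hence at most one value of $r_\ell$ solves this equation. Cross
out the solution, if there is one, for each chain. Fewer than $q$ values are
crossed out, and we take any other value as $r_\ell$.

We then tabulate the signatures of all substrings of length $\ell$
by~\eqref{eq:hash}, for use at the next length. Each of the $O(\log q)$ lengths
costs $O(q)$ equality tests, table accesses and field operations.
\end{proof}

\subsection{Error correcting codes}

As in~\cite{IMS,Bel}, we use systematic Reed-Solomon codes.

\begin{lemma}[\cite{RS,Gao}]
\label{lemma:ECC}
Let $q$ be a prime and let $N+2t\le q$. Every vector $a\in\F_q^N$ has a
\emph{redundancy} $\red_t(a)\in\F_q^{2t}$ such that $a$ can be recovered from
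$\red_t(a)$ and any vector that differs from $a$ in at most $t$ coordinates.
Computing the redundancy and recovering $a$ both take time
$O(q\cdot\polylog(q))$.
\end{lemma}

Here $a$ lists the values at $0,\dots,N-1$ of a polynomial of degree less than $N$,
and $\red_t(a)$ lists its values at the next $2t$ points. The time bound is that of
fast interpolation, evaluation and polynomial gcd~\cite[Chapters~10 and~11]{GG}.

\section{Document Exchange for Edit Distance}

\subsection{The IMS framework}

In the protocol of~\cite{IMS}, $T_A$ is cut into blocks whose length is halved from
one level to the next. Suppose that the receiver knows the signatures of the blocks
at some level. By looking for these signatures in $T_B$ he obtains all but $O(k)$
of the blocks, and therefore all but $O(k)$ of the signatures at the next level. A
short Reed-Solomon redundancy corrects the rest, and he continues. Randomness
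serves only to prevent false matches. We will use Lemma~\ref{lemma:separate} for
that purpose.

\subsection{The deterministic protocol}

We assume that both parties know $n$ and $k$, where $1\le k\le n$; sending them
would cost $O(\log n)$ bits. Round $k$ up to a power of two, and append the same
number of zeros to both strings so that $n$ is rounded up to a power of two. This
at most doubles $n$ and $k$ and does not increase the edit distance. If $n<16k^2$,
the sender transmits $T_A$ itself, so assume $n\ge16k^2$. Let $q$ be the least
prime above $2n$. By Bertrand's postulate $q<4n$, and both parties find $q$ with a
sieve.

The \emph{levels} are the lengths $B=n,n/2,\dots,4k$. The \emph{$B$-blocks} of an
$n$-bit string $X$ are the substrings $X[s,s+B)$ for $s=0,B,\dots,n-B$. We write
$H_B(X)$ for the vector of their signatures. We write $W(X)$ for the vector
obtained by cutting $X$ into words of $\log n$ bits (the last may be shorter) and
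reading each word as an element of $\F_q$. Since $q>n$, the vector $W(X)$
determines $X$.

\paragraph{Encoding}
At every level $B$, the sender pairs each block $T_A[s,s+B)$ with its $4k$ shifts
$T_A[s+d,s+d+B)$, where $0<|d|\le2k$. The total number of pairs is
\[
\sum_B 4k\cdot\frac nB=n+\frac n2+\frac n4+\dots+4k<2n<q .
\]
She applies Lemma~\ref{lemma:separate} to these pairs and the string
$T_A[-2k,n+2k)$, whose length is less than $2n$. The resulting signatures have the
following property.
\begin{quote}
$(*)$ If a block of $T_A$ at any level has the same signature as its shift by $d$,
where $|d|\le 2k$, then the two strings are equal.
\end{quote}
Her message consists of:
\begin{enumerate}
\item the multipliers $r_2,r_4,\dots,r_n$;
\item the redundancy $\red_{4k}(H_B(T_A))$ for each level $B$;
\item the redundancy $\red_t(W(T_A))$, where $t=2k(\lceil4k/\log n\rceil+1)$.
\end{enumerate}
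Since $\log n\ge4$, both $4k$ and $t$ are at most $4k^2$. The vectors have length at
most $n$ and $n+8k^2<q$, so Lemma~\ref{lemma:ECC} applies. The message has at most
$\log n+8k\log n+2t=O(k\log n+k^2/\log n)$ field elements, which is
$O(k^2+k\log^2n)$ bits.

\paragraph{Decoding}
The receiver keeps an $n$-bit guess $G$ of $T_A$, initially all zeros. For
$B=n,n/2,\dots,4k$ he does the following.
\begin{enumerate}
\item He recovers $H_B(T_A)$ from $H_B(G)$ and the redundancy for level $B$.
\item For each $s=0,B,\dots,n-B$, he examines the \emph{candidates}
$T_B[s+e,s+e+B)$ with $|e|\le k$. If any of them has the signature of
$T_A[s,s+B)$, he copies the first such candidate into $G[s,s+B)$.
\end{enumerate}
Finally, he recovers $W(T_A)$ from $W(G)$ and the last redundancy.

\paragraph{Correctness}
We claim that when level $B$ begins, at most $4k$ of the $B$-blocks of $G$ are
wrong, and that when it ends, at most $2k$ are.

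The first bound holds for $B=n$, where there is only one block. Suppose that it
holds at level $B$. Then step~1 succeeds by Lemma~\ref{lemma:ECC}. Consider a block
$T_A[s,s+B)$ for which Lemma~\ref{lemma:edits} provides a displacement $\delta$.
For every $|e|\le k$ we have $|e-\delta|\le2k$, and therefore
\[
T_B[s+e,\,s+e+B)=T_A[s+e-\delta,\,s+e-\delta+B).
\]
So every candidate is a shift of the block by at most $2k$, and the candidate with
$e=\delta$ is the block itself. Step~2 therefore finds a candidate with the right
signature, and by $(*)$ this candidate equals the block. Only the at most $2k$
blocks excepted in Lemma~\ref{lemma:edits} can now be wrong. They split into at
most $4k$ blocks of the next level, which proves the claim by induction.

After the last level, $G$ has at most $2k$ wrong blocks of length $4k$. Each of them
meets at most $\lceil4k/\log n\rceil+1$ words. Hence $W(G)$ differs from $W(T_A)$ in
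at most $t$ coordinates, and the final step recovers $T_A$.

\paragraph{Runtime analysis}
The sender lists $O(n)$ pairs, applies Lemma~\ref{lemma:separate} once, which also
gives her all block signatures, and computes $O(\log n)$ redundancies. The receiver
first uses~\eqref{eq:hash} to tabulate the signatures of all substrings of
$T_B[-k,n+k)$ of power-of-two length, in $O(n\log n)$ field operations. At each
level he computes $H_B(G)$ in $O(n)$ field operations, looks up the signatures of
$(2k+1)n/B\le n$ candidates, and copies at most $n$ bits. He performs $O(\log n)$
Reed-Solomon decodings in all. As $q=O(n)$, each party runs in time
$O(n\cdot\polylog(n))$.

This completes the proof of Belazzougui's theorem.

\begin{theorem}
\label{main_theo}
For binary strings at edit distance at most $k$, the sender's string having length
$n$, one-way document exchange can be solved deterministically with a message of
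$O(k^2+k\log^2n)$ bits and with encoding and decoding time
$O(n\cdot\polylog(n))$.
\end{theorem}

\end{document}
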